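\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\N}{N}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{The Mertens conjecture for number fields of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_K(x)$ be the summatory M\"obius function of a number field $K$ with degree $n\ge2$, absolute discriminant $d_K$ and $r_1$ real places. We disprove the Mertens conjecture for $K$ in a range that is uniform in the degree. For an absolute constant $C$, we show that
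$$
\limsup_{x\to\infty}\frac{|M_K(x)|}{\sqrt x}>1
\qquad\text{whenever}\qquad
\log d_K\ge n\log(8\pi e^{\gamma})+\frac{\pi}{2}r_1+C\sqrt{n\log n}.
$$
This strengthens a theorem of Hu, Kaneko, Martin, and Schildkraut for fields of fixed degree. The threshold agrees asymptotically with Serre's lower bound for discriminants. Hence only finitely many number fields satisfy the conjecture, unless Serre's bound is asymptotically attained. Only finitely many Galois fields satisfy it in any case, and for abelian fields of large degree the limit superior is at least $\exp(n^{1/2-\eps})$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field of degree $n=r_1+2r_2$, with $r_1$ real places and absolute discriminant $d_K$. Let $\mu_K$ be the M\"obius function on its non-zero integral ideals. We put
\[
M_K(x)=\sum_{\N\mathfrak a\le x}\mu_K(\mathfrak a)
\qquad\text{and}\qquad
A_K=\limsup_{x\to\infty}\frac{|M_K(x)|}{\sqrt x}.
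\]
Mertens conjectured that $|M_\Q(x)|\le\sqrt x$ for $x\ge1$. Ingham \cite{In} showed that $A_\Q=\infty$ if the positive ordinates of the zeros of $\zeta(s)$ are linearly independent over $\Q$. Odlyzko and te Riele \cite{OtR} then disproved the conjecture by establishing $A_\Q>1.06$, and Hurst \cite{Hu} raised this to $A_\Q>1.837$. These disproofs depend on long computations with the zeros, so they cannot cover an infinite family of fields.

Hu, Kaneko, Martin, and Schildkraut \cite{HKMS} formulated the (``na\"ive'') Mertens conjecture over $K$ as the assertion
\begin{equation}\label{mertens}
A_K\le1,
\end{equation}
and predicted that it is false for every $K$. They confirmed this for all quadratic fields other than $\Q(\sqrt{-3})$ and $\Q(\sqrt5)$. They also confirmed it for all non-abelian Galois fields, whose Dedekind zeta functions $\zeta_K(s)$ have multiple zeros \cite{HKMS2}. For general fields, \cite[Theorem 1.2]{HKMS} states that \eqref{mertens} fails when
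\begin{equation}\label{old}
d_K>\mathcal D(r_1,r_2),
\end{equation}
where $\mathcal D(r_1,r_2)$ is an unspecified function of the signature. This leaves finitely many possible exceptions in each degree, but it says nothing about a given family of growing degree.

We shall obtain a threshold that is valid in all degrees at once. With $\gamma$ denoting Euler's constant, set
\[
\Delta_K=\log d_K-n\log(8\pi e^{\gamma})-\frac{\pi}{2}r_1 .
\]

\begin{theorem}\label{main}
There is an absolute, effectively computable constant $C$ such that $A_K>1$ for every number field $K$ of degree $n\ge2$ with
\begin{equation}\label{hyp}
\Delta_K\ge C\sqrt{n\log n}.
\end{equation}
\end{theorem}

The quantity $\Delta_K$ is familiar from the theory of discriminant bounds. Refining work of Stark and Odlyzko, Serre proved that the fields for which $\zeta_K(s)$ satisfies the Riemann hypothesis obey
\begin{equation}\label{serre}
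\Delta_K\ge -o(n)\qquad(n\to\infty);
\end{equation}
see \cite{Od,Po}. Thus, up to a factor $e^{o(n)}$, our threshold is the smallest discriminant that such a field is permitted to have. Since $8\pi e^\gamma=44.76\ldots$ and $8\pi e^{\gamma+\pi/2}=215.33\ldots$, we deduce the following.

\begin{corollary}\label{coro}
Let $\mathcal M$ be the set of number fields that satisfy \eqref{mertens}.
\begin{enumerate}
\item For each $\eps>0$, all but finitely many $K\in\mathcal M$ have $|\Delta_K|\le\eps n$. In particular, only finitely many $K\in\mathcal M$ have $d_K^{1/n}$ outside $[44.7,\,215.4]$.
\item Only finitely many $K\in\mathcal M$ are Galois over $\Q$.
\item If $n\ge2$ and $|M_K(x)|\le\sqrt x$ for all $x\ge1$, then $|\Delta_K|\ll\sqrt{n\log n}$.
\end{enumerate}
\end{corollary}

Table \ref{table1} compares these statements with those of \cite{HKMS}.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.25}
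\begin{tabular}{|l|l|l|}
\hline
Fields & By \cite{HKMS} & By the present article\\
\hline
Signature $(r_1,r_2)$ & $d_K\le\mathcal D(r_1,r_2)$ & $d_K\le(8\pi e^\gamma)^ne^{\pi r_1/2+C\sqrt{n\log n}}$\\
\hline
$d_K^{1/n}>215.4$ & finitely many in each degree & finitely many altogether\\
\hline
Galois over $\Q$ & finitely many in each degree & finitely many altogether\\
\hline
\end{tabular}
\medskip
\caption{Restrictions on the fields satisfying \eqref{mertens}}\label{table1}
\end{table}

For abelian fields, where no multiple zeros are expected, we can show that \eqref{mertens} fails by a wide margin.

\begin{theorem}\label{abelian}
Let $\eps>0$. If $K$ is abelian over $\Q$ and $n$ is sufficiently large in terms of $\eps$, then
$A_K\ge\exp(n^{1/2-\eps})$.
\end{theorem}

Like \cite{HKMS}, we start from the almost periodicity argument of Jurkat \cite{Ju}; for related work on cusp forms, see Anderson \cite{An} and Grupp \cite{Gr}. It gives $A_K\ge1+G(0)$, where $G$ is the contribution of $s=0$ and the trivial zeros to the explicit formula. In \cite{HKMS}, this contribution is written as a series of residues. We keep it as an integral inside the critical strip and determine its sign at a saddle point. The gamma factor has such a point in $(0,\frac12)$ exactly when $\Delta_K>0$, which is how Serre's constant enters. To show that the arithmetic factor does not disturb the saddle, we convert \eqref{mertens} into a bound for $M_K(x)$ valid for all $x\ge1$. Harnack's inequality then controls $\log\zeta_K(s)$ with no dependence on $n$ or $d_K$.

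All our results are unconditional. Proofs of the Riemann hypothesis for $\zeta_K(s)$ have recently been announced (see \cite{Liu} and its references), but we do not need them, since that hypothesis follows from $A_K<\infty$. We do not prove the full prediction of \cite{HKMS}. The fields that violate \eqref{hyp} are not treated. We cannot show that there are only finitely many of them, although we know of no sequence of fields with $n\to\infty$ and $\Delta_K=o(n)$.

\section{The functional equation and the gamma factor}

Throughout, $n\ge2$. Implied constants are absolute and effective unless a subscript indicates otherwise. Whenever $\sigma\in(0,\frac12)$ is given, we write
\[
\delta=\tfrac12-\sigma .
\]

\subsection{The functional equation}

Set
\[
\Gamma_K(s)=\Big(\pi^{-s/2}\Gamma\Big(\frac s2\Big)\Big)^{r_1+r_2}\Big(\pi^{-(s+1)/2}\Gamma\Big(\frac{s+1}2\Big)\Big)^{r_2},
\qquad
Y(s)=d_K^{\,s-1/2}\,\frac{\Gamma_K(s)}{\Gamma_K(1-s)}.
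\]
The function $\xi_K(s)=s(s-1)d_K^{s/2}\Gamma_K(s)\zeta_K(s)$ is entire of order one and invariant under $s\mapsto1-s$. Hence $\zeta_K(1-s)=Y(s)\zeta_K(s)$. We shall work with
\[
\Phi(s)=-\frac1{s\zeta_K(s)}\qquad\text{and}\qquad E(w)=\frac1{(w-1)\zeta_K(w)},
\]
for which the functional equation reads
\begin{equation}\label{FE}
\Phi(s)=Y(s)E(1-s).
\end{equation}

\subsection{Estimates for the gamma factor}

Let $\lambda(s)$ be the branch of $\log Y(s)$ in $0<\Re s<1$ with $\lambda(\frac12)=0$. It is real on $(0,1)$. For $k\ge0$, let $\nu_k$ be the order of the pole of $\Gamma_K(s)$ at $s=-k$. Thus $\nu_k=r_1+r_2$ for even $k$, and $\nu_k=r_2$ for odd $k$.

\begin{lemma}\label{derivs}
For $0<\sigma<\frac12$ and real $t$, we have
\begin{equation}\label{lam23}
0<\lambda''(\sigma)\ll n\delta\sigma^{-2},\qquad \lambda'''(\sigma+it)\ll n\sigma^{-3}.
\end{equation}
If $\delta\le\frac14$, then
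\begin{equation}\label{lam01}
\lambda'(\sigma)=\Delta_K+O(n\delta^2),\qquad \lambda(\sigma)=-\delta\Delta_K+O(n\delta^3).
\end{equation}
Moreover, $\lambda'(\sigma)\to-\infty$ as $\sigma\to0^+$.
\end{lemma}

\begin{proof}
The product formula for $\Gamma$ gives $(\log\Gamma_K)''(s)=\sum_{k\ge0}\nu_k(k+s)^{-2}$, so
\[
\lambda''(s)=\sum_{k\ge0}\nu_k\Big(\frac1{(k+s)^2}-\frac1{(k+1-s)^2}\Big).
\]
At $s=\sigma$, the bracket equals $2\delta(2k+1)(k+\sigma)^{-2}(k+1-\sigma)^{-2}$. This gives the first estimate in \eqref{lam23}, and termwise differentiation gives the second. Next, $\Gamma'/\Gamma$ takes the values $-\gamma-3\log2\mp\frac\pi2$ at $\frac14$ and $\frac34$ respectively. Therefore
\begin{equation}\label{centre}
\lambda'(\tfrac12)=\log d_K+2\,\frac{\Gamma_K'}{\Gamma_K}(\tfrac12)=\Delta_K,
\end{equation}
and \eqref{lam01} follows by integrating the bound for $\lambda''$. The last assertion holds because $Y(s)$ has a pole at $s=0$.
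\end{proof}

The following inequality is uniform up to both edges of the strip $0<\sigma<\frac12$.

\begin{lemma}\label{decay}
For $0<\sigma<\frac12$ and real $t$, we have
\[
|Y(\sigma+it)|\le Y(\sigma)\Big(1+\frac{t^2}{\sigma^2}\Big)^{-n\delta/2}.
\]
\end{lemma}

\begin{proof}
Let $q(y)=t^2/(y(y^2+t^2))$, so that $\int_y^\infty q=\frac12\log(1+t^2/y^2)$. From the identity $|\Gamma(x+iv)/\Gamma(x)|^{-2}=\prod_{j\ge0}(1+v^2/(x+j)^2)$, we obtain
\[
\log\frac{Y(\sigma)}{|Y(\sigma+it)|}=\sum_{k\ge0}\nu_kI_k=r_2\sum_{k\ge0}I_k+r_1\sum_{k\text{ even}}I_k,
\qquad I_k=\int_{k+\sigma}^{k+\sigma+2\delta}q(y)\,dy.
\]
As $q$ is non-increasing, we have both $I_k\ge2\delta\int_{k+\sigma}^{k+\sigma+1}q$ and $I_k\ge\delta\int_{k+\sigma}^{k+\sigma+2}q$. We use the former in the first sum and the latter in the second. The total is then at least $(2r_2+r_1)\delta\int_\sigma^\infty q$, as required.
\end{proof}

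\section{Harnack's inequality and Jurkat's method}

In this section, we assume that $A_K<\infty$. Then
\[
S=\sup_{x\ge1}\frac{|M_K(x)|}{\sqrt x}
\]
is finite, and $S\ge M_K(1)=1$. We write $m(u)=e^{-u/2}M_K(e^u)$ for real $u$. This function is right-continuous, vanishes for $u<0$, and satisfies $m(0)=1$.

\subsection{Bounding the auxiliary function $E$}

Partial summation and analytic continuation give
\begin{equation}\label{laplace}
\frac1{w\zeta_K(w)}=\int_0^\infty m(u)e^{-(w-1/2)u}\,du\qquad(\Re w>\tfrac12),
\end{equation}
and the right side has modulus at most $S/(\Re w-\frac12)$. Hence every non-trivial zero $\rho$ of $\zeta_K(s)$ lies on the critical line, is simple, and satisfies
\begin{equation}\label{residues}
|\rho\,\zeta_K'(\rho)|^{-1}\le S.
\end{equation}
In particular, $E(w)$ is holomorphic and zero-free in $\Re w>\frac12$. It is positive on $(\frac12,\infty)$, and we take $\log E(w)$ to be real there.

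If $|w-1|\ge\frac14$, then $|w/(w-1)|\le5$, so $|E(w)|\le5S/(\Re w-\frac12)$. By the maximum principle, $|E(w)|\le20S$ for $|w-1|\le\frac14$. Thus, for $0<\delta\le\frac12$,
\begin{equation}\label{E-upper}
|E(w)|\le10S/\delta\qquad(\Re w\ge\tfrac12+\delta).
\end{equation}

We also need a lower bound for $E$ at one point. The usual estimate $\zeta_K(2)\le\zeta(2)^n$ is too weak, and we replace it as follows. Write $a(j)=M_K(j)-M_K(j-1)$ for the Dirichlet coefficients of $1/\zeta_K(s)$, so that
\begin{equation}\label{coeff}
|a(j)|\le2S\sqrt j .
\end{equation}

\begin{lemma}\label{at-two}
We have $\log\zeta_K(2)\ll\log(2S)$.
\end{lemma}

\begin{proof}
For a rational prime $p$, let
\[
P_p(T)=\prod_{\fp\mid p}(1-T^{f_\fp})=\sum_{k\ge0}a(p^k)T^k,
\]
where $\N\fp=p^{f_\fp}$. On the disc $|T|\le p^{-2/3}$, this polynomial has no zeros, and \eqref{coeff} gives $|P_p(T)|\le2S/(1-2^{-1/6})\le19S$. So $\log(19S/|P_p(T)|)$ is a non-negative harmonic function there, with value $\log(19S)$ at the centre. Harnack's inequality yields
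\[
-\log P_p(p^{-2})\le\frac{2p^{-4/3}}{1-p^{-4/3}}\log(19S),
\]
and we sum over $p$.
\end{proof}

\begin{proposition}\label{harnack}
Let $0<\delta\le\frac12$, $w_0=\frac12+\delta+it_0$, and $H=\delta^{-1}\log(2S/\delta)$. Then
\begin{equation}\label{E-ratio}
\log\Big|\frac{E(w)}{E(w_0)}\Big|\le C_1(1+t_0^2)H\qquad(\Re w>\tfrac12+\tfrac\delta2)
\end{equation}
with an absolute constant $C_1$. For $j=1,2,3$, we also have
\begin{equation}\label{E-derivs}
(\log E)^{(j)}(w)\ll(1+t_0^2)H\delta^{-j}\qquad(|w-w_0|\le\tfrac\delta4).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{E-upper}, the harmonic function $h(w)=\log(20S/\delta)-\log|E(w)|$ is non-negative in the half-plane $\Re w>\frac12+\frac\delta2$. Since $E(2)=1/\zeta_K(2)$, Lemma \ref{at-two} gives $h(2)\ll\log(2S/\delta)$. The points $w_0$ and $2$ lie at distances $x_0=\frac\delta2$ and $x_1=\frac{3-\delta}2$ from the boundary. By Harnack's inequality for a half-plane,
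\[
h(w_0)\le\frac{(x_0+x_1)^2+t_0^2}{x_0x_1}\,h(2)\ll(1+t_0^2)H .
\]
The left side of \eqref{E-ratio} is $h(w_0)-h(w)\le h(w_0)$, which proves \eqref{E-ratio}. The Borel--Carath\'eodory inequality on the disc $|w-w_0|<\delta/2$ then gives \eqref{E-derivs}.
\end{proof}

\subsection{Jurkat's method}

We call $\sigma\in(0,\frac12)$ \emph{admissible} if $n\delta\ge\frac23$. The value $\sigma=\frac16$ is always admissible. For admissible $\sigma$ and real $u$, define
\begin{equation}\label{def-G}
G(u)=\frac1{2\pi i}\int_{\sigma-i\infty}^{\sigma+i\infty}\Phi(s)e^{(s-1/2)u}\,ds .
\end{equation}

\begin{lemma}\label{G-bound}
The integral \eqref{def-G} converges absolutely and does not depend on the admissible $\sigma$. The function $G$ is real and continuous, and
\[
G(u)\ll S\,Y(\sigma)(\sigma\delta)^{-1/2}e^{-\delta u}.
\]
\end{lemma}

\begin{proof}
On the line $\Re s=\sigma$, we have $|(1-s)/s|\le1/\sigma$. So \eqref{laplace} and Plancherel's theorem give
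\[
\int_{-\infty}^\infty|E(1-\sigma-it)|^2\,dt\le\frac{2\pi}{\sigma^2}\int_0^\infty m(u)^2e^{-2\delta u}\,du\le\frac{\pi S^2}{\sigma^2\delta}.
\]
Since $n\delta\ge\frac23$, Lemma \ref{decay} gives $\int_{-\infty}^{\infty}|Y(\sigma+it)|^2dt\ll\sigma Y(\sigma)^2$. The convergence, the continuity and the bound now follow from \eqref{FE} and the Cauchy--Schwarz inequality.

By Lemma \ref{decay} and \eqref{E-upper}, $\Phi(s)\to0$ as $|\Im s|\to\infty$, uniformly on closed substrips of $0<\Re s<\frac12$. We may therefore move the line of integration. Finally, $G$ is real because $\Phi(\bar s)=\overline{\Phi(s)}$.
\end{proof}

The next proposition is a form of Jurkat's principle \cite{Ju}, which was carried over to number fields in \cite[Section 3]{HKMS}. We include a proof suited to the definition \eqref{def-G}.

\begin{proposition}\label{jurkat}
For all real $u$, we have $|m(u)+G(u)|\le A_K$. In particular,
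\begin{equation}\label{key}
A_K\ge1+G(0).
\end{equation}
\end{proposition}

\begin{proof}
For $\eta>0$, let $F_\eta$ be the convolution of $m+G$ with the Gaussian $(4\pi\eta)^{-1/2}e^{-u^2/(4\eta)}$. Put $z=s-\frac12$. By Laplace inversion in \eqref{laplace}, and by Fubini's theorem in \eqref{def-G},
\[
F_\eta(u)=\frac1{2\pi i}\Big(\int_{\Re s=2}-\int_{\Re s=1/6}\Big)\frac{e^{\eta z^2+zu}}{s\zeta_K(s)}\,ds .
\]
For large $T$, there are $O_K(\log T)$ zeros with $|\Im\rho-T|\le1$; see \cite[Proposition 5.7]{IK}, or \cite[Corollary 1.2]{HSW} for an explicit count. Also, by \cite[Proposition 5.7]{IK},
\[
\frac{\zeta_K'}{\zeta_K}(s)=\sum_{|s-\rho|<1}\frac1{s-\rho}+O_K(\log T)\qquad(\tfrac16\le\Re s\le2,\ \Im s=T).
\]
Choosing $T$ at distance $\gg_K1/\log T$ from all ordinates, we find arbitrarily large $T$ for which $|\zeta_K(s)|^{-1}\le\exp(O_K(\log^2T))$ on this segment and its conjugate. The residue theorem then gives
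\[
F_\eta(u)=\sum_\rho\frac{e^{-\eta(\Im\rho)^2}}{\rho\,\zeta_K'(\rho)}\,e^{iu\Im\rho}.
\]
This series converges absolutely by \eqref{residues}. By Dirichlet's approximation theorem, there is a sequence $v_j\to+\infty$ such that $F_\eta(u+v_j)\to F_\eta(u)$ for every $u$.

On the other hand, $m$ is bounded, $\limsup_{u\to\infty}|m(u)|=A_K$, and $G(u)\ll_Ke^{-u/3}$ for all real $u$. Hence $\limsup_{u\to\infty}|F_\eta(u)|\le A_K$, and so $|F_\eta(u)|\le A_K$ for every $u$. Letting $\eta\to0$ proves the claim wherever $m$ is continuous. Right-continuity gives it everywhere.
\end{proof}

The bound of Lemma \ref{G-bound} involves $S$, over which we have no control so far. However, it is linear in $S$, so it can be absorbed when $Y(\sigma)$ is small.

\begin{proposition}\label{bootstrap}
There is an absolute constant $c_0>0$ such that if $Y(\sigma)\le c_0\sqrt{\sigma\delta}$ for some admissible $\sigma$, then $S\le2A_K$.
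\end{proposition}

\begin{proof}
If $c_0$ is small enough, Lemma \ref{G-bound} gives $|G(u)|\le S/2$ for $u\ge0$. By Proposition \ref{jurkat}, $S\le A_K+S/2$. Since $S$ is finite, the claim follows.
\end{proof}

\section{Completing the proofs}

To prove Theorem \ref{main}, we suppose that \eqref{hyp} holds and that $A_K\le1$. We shall show that $G(0)>0$, which contradicts \eqref{key}. We choose three large absolute constants in order: first $B$, then $n_0$, and then $C$.

\subsection{Fields of large degree}

Let $n\ge n_0$. No implied constant in this subsection depends on $B$, $n_0$ or $C$. Put
\[
\delta_1=\Big(\frac{B\log n}{n}\Big)^{1/4},\qquad\sigma_1=\tfrac12-\delta_1 .
\]
For $n_0$ large, we have $n^{-1/4}\le\delta_1\le\frac14$, and every $\sigma\in(0,\sigma_1]$ is admissible. Note that $n\delta_1^2=\sqrt{Bn\log n}$. If $C$ is large in terms of $B$, then \eqref{hyp} and \eqref{lam01} give
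\begin{equation}\label{at-sigma1}
\lambda'(\sigma_1)\ge\tfrac12\Delta_K,\qquad Y(\sigma_1)\le e^{-\delta_1\Delta_K/2}\le\exp(-n^{1/4}).
\end{equation}
Since $\sqrt{\sigma_1\delta_1}\ge\frac12n^{-1/8}$, Proposition \ref{bootstrap} applies for $n_0$ large, and $S\le2$.

For $\delta_1\le\delta<\frac12$, the quantity $H$ of Proposition \ref{harnack} therefore satisfies $1\le H\le\delta^{-1}\log n$. As $n\delta^4\ge B\log n$, it follows that
\begin{equation}\label{H-small}
1\le H\le n\delta^3/B .
\end{equation}

We next locate a saddle point. By \eqref{FE}, the function
\[
\phi(s)=\lambda(s)+\log E(1-s)
\]
is a logarithm of $\Phi(s)$ in $0<\Re s<\frac12$, and it is real on the real axis. By \eqref{E-derivs}, \eqref{at-sigma1} and \eqref{H-small},
\[
\phi'(\sigma_1)\ge\tfrac12\Delta_K-O(n\delta_1^2)>0
\]
for $C$ large. Since $\log E$ is holomorphic at $1$, Lemma \ref{derivs} shows that $\phi'(\sigma)\to-\infty$ as $\sigma\to0^+$. We may thus fix $\sigma\in(0,\sigma_1)$ with
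\[
\phi'(\sigma)=0 .
\]
Set $N=n\delta^3$, so that $N\ge B$ by \eqref{H-small}. We rescale the line $\Re s=\sigma$ by writing
\[
t=\frac{\sigma\tau}{\sqrt{n\delta}},\qquad\psi(\tau)=\phi(\sigma+it)-\phi(\sigma).
\]
Then $\Phi(\sigma)>0$, and
\begin{equation}\label{G0}
G(0)=\frac{\sigma\,\Phi(\sigma)}{2\pi\sqrt{n\delta}}\int_{-\infty}^\infty\Re e^{\psi(\tau)}\,d\tau .
\end{equation}
We need one estimate on the whole line and one near the saddle.

\begin{lemma}\label{tail}
If $B$ is large enough, then $|e^{\psi(\tau)}|\le(1+\tau^2/4)^{-1}$ for all real $\tau$.
\end{lemma}

\begin{proof}
We apply Proposition \ref{harnack} with $w_0=1-\sigma=\frac12+\delta$. For an absolute constant $C_2$, it gives
\[
\log\Big|\frac{E(w_0-it)}{E(w_0)}\Big|\le C_2H\min\Big(\frac{t^2}{\delta^2},1\Big).
\]
Indeed, for $|t|>\delta/4$ this follows from \eqref{E-ratio}. For $|t|\le\delta/4$, it follows from Taylor's formula and \eqref{E-derivs}, because the linear term $-it(\log E)'(w_0)$ is purely imaginary.

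Now $\min(t^2,\delta^2)\le\log(1+4t^2)\le\log(1+t^2/\sigma^2)$. So, by \eqref{H-small}, the right side above is at most $C_2B^{-1}n\delta\log(1+t^2/\sigma^2)$. Taking $B\ge4C_2$ and using Lemma \ref{decay}, we get
\[
|e^{\psi(\tau)}|\le\Big(1+\frac{t^2}{\sigma^2}\Big)^{-n\delta/4}=\Big(1+\frac{\tau^2}{n\delta}\Big)^{-n\delta/4}.
\]
Since $n\delta\ge4N\ge4$, the lemma follows from Bernoulli's inequality.
\end{proof}

\begin{lemma}\label{local}
There is a real number $b\ll1$ such that $\psi(\tau)=-b\tau^2+O(|\tau|^3N^{-1/2})$ for $|\tau|\le\frac12\sqrt N$.
\end{lemma}

\begin{proof}
In this range, $|t|\le\sigma\delta/2\le\delta/4$. By \eqref{lam23}, \eqref{E-derivs} and \eqref{H-small},
\[
\phi''(\sigma)\ll\frac{n\delta}{\sigma^2}+\frac H{\delta^2}\ll\frac{n\delta}{\sigma^2},
\qquad
\phi'''(\sigma+it)\ll\frac n{\sigma^3}+\frac H{\delta^3}\ll\frac n{\sigma^3}.
\]
As $\phi'(\sigma)=0$, Taylor's formula gives the result with $b=\sigma^2\phi''(\sigma)/(2n\delta)$.
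\end{proof}

For $B$ large and $|\tau|\le N^{1/8}$, the error term in Lemma \ref{local} has modulus at most $1$. Hence $\Re e^{\psi(\tau)}\ge\cos(1)e^{-b\tau^2-1}>0$ in this range. We keep the contribution of $|\tau|\le1$, and we apply Lemma \ref{tail} for $|\tau|>N^{1/8}$. This gives
\[
\int_{-\infty}^\infty\Re e^{\psi(\tau)}\,d\tau\ge2\cos(1)e^{-|b|-1}-8N^{-1/8}.
\]
Here $|b|$ is bounded by a constant independent of $B$, while $N\ge B$. The right side is therefore positive for $B$ large. By \eqref{G0}, $G(0)>0$.

\subsection{Fields of bounded degree}

Let $2\le n<n_0$. This case follows from \eqref{old}. For completeness, and to show that $C$ is effective, we give a short proof, which uses the residue at $s=0$ as in \cite{HKMS}. Implied constants may now depend on $n_0$. By taking $C$ large, we may assume that $d_K$ is as large as we please.

Since $Y(\frac16)\ll d_K^{-1/3}$, Proposition \ref{bootstrap} gives $S\le2$. Then $E(w)\ll1$ for $\Re w\ge\frac34$, by \eqref{E-upper}. Also $E(1)\gg E(2)\gg1$, by \eqref{E-ratio} with $\delta=\frac12$ and Lemma \ref{at-two}.

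We move the line in \eqref{def-G} from $\Re s=\frac16$ to $\Re s=-\frac12$, as \eqref{FE} and Stirling's formula allow. On the new line, $\Phi(s)\ll d_K^{-1}(1+|\Im s|)^{-n}$. The only pole crossed is at $s=0$. Near it, we have
\[
\Phi(s)=d_K^{\,s-1/2}s^{-r}y(s)E(1-s),\qquad r=r_1+r_2,
\]
where $y$ is holomorphic, depends only on the signature, and has $y(0)>0$. Cauchy's estimates for the derivatives of $E$ at $1$ now give
\[
G(0)=\frac{(\log d_K)^{r-1}}{(r-1)!\,\sqrt{d_K}}\Big(y(0)E(1)+O\Big(\frac1{\log d_K}\Big)\Big)+O\Big(\frac1{d_K}\Big).
\]
This is positive for large $d_K$, which completes the proof of Theorem \ref{main}.

\subsection{Proof of Corollary \ref{coro}}

By Theorem \ref{main} and Hermite's theorem, $\mathcal M$ contains finitely many fields of each degree, and $\Delta_K\le o(n)$ as $n\to\infty$ within $\mathcal M$. The zeta function of each $K\in\mathcal M$ satisfies the Riemann hypothesis by \eqref{laplace}, so \eqref{serre} applies as well. This proves (1).

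If $K$ is Galois and non-abelian, then $\zeta_K(s)$ has a multiple non-trivial zero \cite[Theorem 1.1]{HKMS2}, and so $A_K=\infty$. If $K$ is abelian, then $d_K$ is the product of the conductors of $n$ distinct primitive Dirichlet characters. At most $y^2$ primitive characters have conductor at most $y$. Hence $d_K\ge\sqrt{n!}$, and
\begin{equation}\label{ab-disc}
\Delta_K\ge\tfrac12n\log n-O(n).
\end{equation}
By Theorem \ref{main}, the abelian fields in $\mathcal M$ thus have bounded degree, which proves (2).

In (3), the upper bound for $\Delta_K$ is Theorem \ref{main}, and we have $S=1$. For $x>0$, put $Z(x)=(\xi_K'/\xi_K)(\frac12+x)$. Hadamard's factorisation gives $Z(x)=\sum_\rho x/(x^2+(\Im\rho)^2)$, so $2Z(x)-Z(2x)\ge0$. Now $\xi_K(w)=w\,d_K^{w/2}\Gamma_K(w)/E(w)$. We expand $\Gamma_K'/\Gamma_K$ about $\frac12$, noting that the linear terms cancel. By \eqref{centre} and \eqref{E-derivs}, for $0<x\le\frac14$,
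\[
0\le2Z(x)-Z(2x)=\tfrac12\Delta_K+O\big(nx^2+x^{-2}\log(2/x)\big).
\]
The choice $x=\frac14(n^{-1}\log n)^{1/4}$ gives the lower bound.

\subsection{Proof of Theorem \ref{abelian}}

We may assume that $A_K<\infty$ and $0<\eps<\frac12$. By \eqref{lam01} and \eqref{ab-disc}, $Y(\frac14)\to0$ as $n\to\infty$. So Proposition \ref{bootstrap} gives $S\le2A_K$ for large $n$. Since $\eps$ is arbitrary, it is enough to derive a contradiction, for large $n$, from
\begin{equation}\label{contra}
\log(2S)\le n^{1/2-\eps}.
\end{equation}

Put $X=n^{1-\eps}$. We first show that $K$ has many prime ideals of norm at most $X$. Fix a smooth function $W\ge0$ supported in $[\frac12,1]$ with integral $1$, and let $\widetilde W$ be its Mellin transform. Then
\[
\sum_{\fp}\sum_{j\ge1}(\log\N\fp)\,W\Big(\frac{\N\fp^j}X\Big)=\frac1{2\pi i}\int_{\Re w=2}\Big(\frac1{w-1}+\frac{E'}{E}(w)\Big)\widetilde W(w)X^w\,dw .
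\]
We move the line to $\Re w=\frac12+\frac\eps4$ and apply \eqref{E-derivs} and \eqref{contra}. The right side becomes
\[
X+O_\eps\big(X^{1/2+\eps/4}\log(2S)\big)=X\big(1+O_\eps(n^{-\eps/4})\big).
\]
Each prime ideal contributes $O(\log X)$ to the left side. Hence
\begin{equation}\label{many}
\#\{\fp:\N\fp\le X\}\gg X/\log X .
\end{equation}

For a rational prime $p$, write $n=e_pf_pg_p$, where $e_p$ is the ramification index, $f_p$ the residue degree, and $g_p$ the number of prime ideals above $p$. Consider the primes with $p^{f_p}\le X$ and $g_p<2\sqrt X$. They have $f_p\le2\log X$, and so $e_p>n/(4\sqrt X\log X)$. Only $O(\log n)$ of them divide $n$. For the others, $e_p$ divides both $n$ and $p-1$, since the inertia group is a quotient of $\mathbb Z_p^\times$ of order prime to $p$. For each divisor $e$ of $n$, at most $X/e$ primes $p\le X$ satisfy $p\equiv1\pmod e$, and $n$ has $O_\eps(n^{\eps/2})$ divisors. The number of prime ideals above all these primes is therefore
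\[
\ll_\eps\sqrt X\Big(\log n+n^{\eps/2}\,\frac{X^{3/2}\log X}{n}\Big)=o\Big(\frac X{\log X}\Big).
\]

Let $\mathcal P$ be the set of primes with $p^{f_p}\le X$ and $g_p\ge2\sqrt X$. By \eqref{many} and the last estimate, $\sum_{p\in\mathcal P}g_p\gg X/\log X$. Put
\[
k_p=\Big\lfloor\frac{g_p}{2\sqrt X}\Big\rfloor\ge\frac{g_p}{4\sqrt X},\qquad k=\sum_{p\in\mathcal P}k_p,\qquad J=\prod_{p\in\mathcal P}p^{f_pk_p}.
\]
As $P_p(T)=(1-T^{f_p})^{g_p}$, we have
\[
|a(J)|=\prod_{p\in\mathcal P}\binom{g_p}{k_p}\ge\prod_{p\in\mathcal P}\Big(\frac{g_p}{k_p}\Big)^{k_p}\ge(2\sqrt X)^k\ge2^k\sqrt J .
\]
By \eqref{coeff}, it follows that
\[
\log(2S)\ge k\log2\gg\frac{\sqrt X}{\log X}\ge\frac{n^{1/2-\eps/2}}{\log n}.
\]
For large $n$, this contradicts \eqref{contra}, and Theorem \ref{abelian} is proved.

\end{document}
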